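\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[The generalized cylinder conjecture over prime fields]{The generalized cylinder conjecture for divisible codes over prime fields}
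\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $p^r$-divisible set of $p^{r+1}$ points in a projective space over a prime field $\F_p$ is a cylinder, as conjectured by Kurz and Mattheus. More generally, we classify the $p^r$-divisible linear codes over $\F_p$ of effective length $p^{r+1}$ and dimension at least $r+3$, whether or not they are projective. The other half of their conjecture concerns dimension $r+3$ over an arbitrary field $\F_q$. We show that it holds precisely when $q$ is a prime or $q=4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

In his work on the directions determined by the graph of a function, Ball \cite{Ball} proposed the following statement, known as the strong cylinder conjecture.

\begin{Conjecture}\label{conj_ball}
For a prime $p$, a set of $p^2$ points of $\AG(3,p)$ that meets every plane in a multiple of $p$ points consists of $p$ parallel lines.
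\end{Conjecture}

It was verified for $p\le 3$ in \cite{DDMS} and for $p\le 7$ in \cite{KM}, and a version for integer linear combinations of cylinders was obtained in \cite{KMNS}. In November 2026, proofs for all primes were given by Deng, Li and Zhang \cite{DLZ} and by Sziklai \cite{Sziklai}.

Kurz and Mattheus \cite{KM} placed Conjecture~\ref{conj_ball} in the theory of divisible codes, for which we refer to \cite{Kurz,Ward}. They asked whether a projective $[q^{r+1},v]_q$ code with all weights divisible by $q^r$ always comes from a cylinder. They conjectured that this is so in every dimension if $q$ is a prime, and for every $q$ if $v=r+3$. They also reduced the question to $r=1$ and answered it for $q\le 5$. Together with this reduction, the theorems of \cite{DLZ,Sziklai} cover $v=r+3$ over prime fields. To our knowledge the dimensions $v\ge r+4$ were open for every prime $p\ge7$; see also \cite[Conjecture 11.16]{Kurz}.

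In this paper we decide both halves of the conjecture of Kurz and Mattheus. Projection to a smaller dimension can create multiple points, so we work with multisets throughout. The resulting classification goes beyond \cite{DLZ,Sziklai} already in $\PG(3,p)$. We do not use the theorems of those papers, and so we also obtain a short proof of Conjecture~\ref{conj_ball}. The precise statements are given in the next section.

\section{Preliminaries}\label{sec_prelim}

The letter $p$ always denotes a prime and $q$ a prime power. Let $V$ be the vector space underlying $\PG(v-1,q)$. All dimensions of subspaces of $V$ are vector space dimensions, so that points, lines and planes are $1$-, $2$- and $3$-spaces. A multiset $\cM$ assigns a multiplicity $\cM(P)\ge0$ to every point $P$. For a subspace $U$ we put $\cM(U)=\sum_{P\le U}\cM(P)$, and we call $U$ \emph{empty} if $\cM(U)=0$. The points of $\cM$ are the points of positive multiplicity, and $\cM$ is \emph{spanning} if they span $V$. Spanning multisets of size $|\cM|=n$ correspond to linear codes of effective length $n$ and dimension $v$, and sets correspond to projective codes.

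\begin{Definition}
A multiset $\cM$ is \textbf{$\Delta$-divisible} if $\cM(H)\equiv|\cM|\pmod\Delta$ for all hyperplanes $H$. For $r\ge0$ we call it \textbf{$r$-admissible} if it is $q^r$-divisible and $|\cM|=q^{r+1}$. It is \textbf{$p$-fold} if $p$ divides the multiplicity of every point.
\end{Definition}

Admissibility does not change if $V$ is replaced by the span of the points of $\cM$.

\begin{Definition}[\cite{KM}]
Let $F$ be an $r$-space and let $L_1,\dots,L_q$ be $(r+1)$-spaces through $F$, not necessarily distinct. The sum of the $q$ point sets $L_i\setminus F$ is an \textbf{$(r+1)$-cylinder}.
\end{Definition}

Every $(r+1)$-cylinder is $r$-admissible, and a $1$-cylinder is any multiset of $q$ points. For $r\ge1$, the generalized cylinder conjecture is said to be true for $(v,r,q)$ if every spanning $r$-admissible \emph{set} in $\PG(v-1,q)$ is an $(r+1)$-cylinder. Our main result is the following.

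\begin{Theorem}\label{thm_main}
Let $r\ge1$ and $v\ge r+3$. A spanning $r$-admissible multiset in $\PG(v-1,p)$ is an $(r+1)$-cylinder or is $p$-fold.
\end{Theorem}

The bound on $v$ cannot be lowered for $p\ge5$, see Remark~\ref{rem_sharp}. Combining Theorem~\ref{thm_main} with a construction over subfields, we obtain the answer to the conjecture of \cite{KM}.

\begin{Theorem}\label{thm_conj}
Let $r\ge1$.
\begin{enumerate}[(a)]
\item The generalized cylinder conjecture is true for $(v,r,p)$ for all $v$ and all primes $p$.
\item It is true for $(r+3,r,q)$ if and only if $q$ is a prime or $q=4$.
\end{enumerate}
\end{Theorem}

In Section~\ref{sec_general} we reduce Theorem~\ref{thm_main} to the case $(v,r)=(4,1)$. Section~\ref{sec_posneg} contains its consequences, the counterexamples for non-prime $q$, and the proof of Theorem~\ref{thm_conj}. The case $(v,r)=(4,1)$ is proved in Section~\ref{sec_four}, which depends on Section~\ref{sec_general} only.

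Several of our tools occur in earlier work. Weighting hyperplanes by their excess is an idea from \cite[Section 3]{BMM}. For sets in $\PG(3,p)$, the counting identities below and the characterization of cylinders by their empty planes are in \cite{DLZ}, where the derivation $\delta$ is used as well. The polynomial method goes back to R\'edei \cite{Redei}. Sziklai \cite{Sziklai} proves versions of Lemma~\ref{lem_delta} and encodes the gradient of the R\'edei polynomial in a symmetric tensor of order $2p-1$, which is closely related to the form $C$ of Lemma~\ref{lem_C}. He finishes with a trace computation in a plane containing $p$ points, whereas we apply B\'ezout's theorem in a plane containing more than $p$ points.

\section{General results and the reduction to $\PG(3,p)$}\label{sec_general}

In this section $q=p$, and we write $[c]=(p^c-1)/(p-1)$. For an $r$-admissible multiset $\cM$, the \emph{excess} of a hyperplane $H$ is the integer
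\[
h(H)=\cM(H)/p^r-1 .
\]
Thus $H$ is empty if $h(H)=-1$. We call it \emph{light} if $h(H)=0$ and \emph{heavy} if $h(H)>0$.

\begin{Lemma}\label{lem_count}
Let $\cM$ be $r$-admissible. For every subspace $U$ of codimension $c\ge1$ we have
\begin{equation}\label{eq_count}
\sum_{H\ge U}h(H)=p^{c-1-r}\cM(U)-1 .
\end{equation}
Moreover:
\begin{enumerate}[(a)]
\item The sum of all excesses is $-1$. In particular, there is an empty hyperplane.
\item If $r\ge1$, the restriction of $\cM$ to a light hyperplane is $(r-1)$-admissible.
\item Suppose that $0<\cM(P)<p$ for a point $P$. Then the points of $\cM$ span a space of dimension at least $r+2$, and if $r\ge1$, then $P$ lies on a light hyperplane.
\end{enumerate}
\end{Lemma}
\begin{proof}
There are $[c]$ hyperplanes through $U$, and a point outside $U$ lies on $[c-1]$ of them. Hence $\sum_{H\ge U}\cM(H)=p^{c-1}\cM(U)+p^{r+1}[c-1]$, which gives \eqref{eq_count}. For (a) take $U=0$. For (b) take $c=2$ and use that the left hand side is an integer.

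In (c), $P$ is not the only point of $\cM$. Applying \eqref{eq_count} to $U=P$ inside the span, of dimension $d\ge2$, shows that $p^{d-2-r}\cM(P)$ is an integer, so $d\ge r+2$. If $r\ge1$, the $[v-1]$ hyperplanes through $P$ have non-negative excesses with sum less than $p^{v-2}\le[v-1]$, so one of them is light.
\end{proof}

For an empty point $X$, the \emph{projection} $\cM_X$ is the multiset in $V/X$ given by $\cM_X(L/X)=\cM(L)$ for the lines $L$ through $X$. If $\cM$ is $r$-admissible or spanning, then so is $\cM_X$. We call $\cM$ a \emph{cone with vertex $X$} if $X$ is empty and $\cM$ is constant on $L\setminus X$ for each line $L$ through $X$. For an $r$-admissible cone with $r\ge1$, the multiset $\frac1p\cM_X$ is $(r-1)$-admissible, and if it is an $r$-cylinder, then $\cM$ is an $(r+1)$-cylinder. In particular, the $1$-admissible cones are exactly the $2$-cylinders.

\begin{Lemma}\label{lem_cone}
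An $r$-admissible multiset is a cone with vertex $X$ if and only if $X$ lies on every empty hyperplane.
\end{Lemma}
\begin{proof}
A hyperplane that misses the vertex of a cone meets every line through the vertex, so it is not empty. Conversely, let $X$ lie on all empty hyperplanes. Then $X$ is empty, and by \eqref{eq_count} the excesses of the hyperplanes through $X$ add up to $-1$. The remaining excesses are non-negative and add up to $0$, so they all vanish. For a point $P\ne X$ we get
\[
p^{v-2-r}\cM(P)-1=\sum_{H\ge\langle P,X\rangle}h(H),
\]
which depends only on the line $\langle P,X\rangle$.
\end{proof}

Next we introduce polynomials. Fix a basis $x_1,\dots,x_v$ of $V$ and a representing vector for every point. We regard vectors as linear forms in $\F_p[x_1,\dots,x_v]$, that is, as functions on the dual space. A \emph{rational point} is a point of the dual projective space with coordinates in $\F_p$; it corresponds to a hyperplane of $V$. Put
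\[
R=\prod_P P^{\cM(P)},\qquad \delta=\sum_{i=1}^v x_i^p\frac{\partial}{\partial x_i}.
\]
We call $R$ the R\'edei polynomial of $\cM$. The derivation $\delta$ satisfies $\delta P=P^p$ for every vector $P$, so it does not depend on the basis. We have $\delta^p=0$, because $\delta^p$ is again a derivation and $\delta^2x_i=0$.

\begin{Lemma}\label{lem_delta}
Let $v\ge2$.
\begin{enumerate}[(a)]
\item If $\cM$ is $p$-divisible and $p$ divides $|\cM|$, then $\delta R=0$, and $\sum_P\cM(P)\Phi(P)=0$ for every form $\Phi$ of degree $p-1$ on $V$.
\item Let $G$ be a form with $p\mid\deg G$ and $\delta G=0$. At each rational point, the first partial derivatives of $G$ vanish to order at least $p-1$, and $G$ is either non-zero or vanishes to order at least $p$.
\item Let $1\le m\le p$. A form of degree less than $m(p+1)$ that vanishes to order at least $m$ at all rational points is zero.
\end{enumerate}
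\end{Lemma}
\begin{proof}
(a) At a vector representing the hyperplane $H$, the form $\sum_P\cM(P)P^{p-1}$ takes the value $|\cM|-\cM(H)=0$. Its degree is less than $p$, so it is the zero polynomial. This gives $\delta R=R\sum_P\cM(P)P^{p-1}=0$. The second claim follows by comparing coefficients, as the multinomial coefficients of degree $p-1$ are non-zero.

(b) Move the point to $(1:0:\dots:0)$ and write $G=\sum_jx_1^{d-j}G_j(x_2,\dots,x_v)$ with $d=\deg G$ and $G_j$ homogeneous of degree $j$. For $0<j<p$, the part of $\delta G$ of degree $j$ in $x_2,\dots,x_v$ is $-jx_1^{d-j+p-1}G_j$. Hence $G_j=0$ for these $j$, and both claims follow.

(c) The form has too many zeros on each rational line, so it vanishes identically there. A rational subspace of projective dimension at least $2$ has at least $p^2+p+1$ rational hyperplanes, which is more than the degree. By induction the form vanishes identically on every rational subspace.
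\end{proof}

\begin{Lemma}\label{lem_bigpoint}
A $1$-admissible multiset with a point of multiplicity at least $p$ is $p$-fold.
\end{Lemma}
\begin{proof}
We may assume $v\ge2$. Removing $p$ copies of the point leaves a $p$-divisible multiset of size $p^2-p$. The partial derivatives of its R\'edei polynomial have degree $p^2-p-1<(p-1)(p+1)$, so they are zero by Lemma~\ref{lem_delta}. Hence this polynomial is a $p$-th power.
\end{proof}

A $p$-divisible set of $p^2$ points that contains an affine line is a cylinder; this is due to Blokhuis in $\AG(3,p)$, see \cite[Theorem 2]{DDMS} and \cite[Section 3]{KM}. For multisets we need a different argument.

\begin{Proposition}\label{prop_bigline}
Let $v\ge4$ and let $\cM$ be spanning, $1$-admissible and not $p$-fold. If $\cM(L)\ge p$ for some line $L$, then $\cM$ is a $2$-cylinder.
\end{Proposition}
\begin{proof}
Suppose that $\cM$ is not a cone. Every empty hyperplane meets $L$ in an empty point, so by Lemma~\ref{lem_cone} there are two distinct empty points $X,X'$ on $L$. By Lemma~\ref{lem_bigpoint}, the projections $\cM_X$ and $\cM_{X'}$ are $p$-fold. In other words, every line through $X$ or $X'$ has multiplicity divisible by $p$.

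Let $J$ be the number of planes through $L$ that contain a point of $\cM$ outside $L$. For each of them, the multiplicity outside $L$ is a positive multiple of $p$, and these numbers add up to at most $p(p-1)$. Since $\cM$ is spanning and $v\ge4$, we have $2\le J\le p-1$. One of these planes, say $\pi$, has multiplicity at most $p(p-1)/J$ outside $L$. So each of $X$ and $X'$ lies on at most $(p-1)/J$ non-empty lines of $\pi$ other than $L$.

Choose a point $P$ of $\cM$ in $\pi\setminus L$. Consider the other $J-1$ planes, together with the non-empty lines of $\pi$ through $X$ or $X'$ other than $L$, $\langle X,P\rangle$ and $\langle X',P\rangle$. These subspaces miss $P$ and cover all other points of $\cM$. Their number is at most
\[
J-1+2\Bigl(\frac{p-1}{J}-1\Bigr)\le p-2 ,
\]
since $J+2(p-1)/J\le p+1$ for $2\le J\le p-1$. Hence there is a product $\Phi$ of $p-1$ linear functionals that vanishes at every point of $\cM$ except $P$. Lemma~\ref{lem_delta}(a) gives $p\mid\cM(P)$, so $\cM$ is $p$-fold by Lemma~\ref{lem_bigpoint}, a contradiction.
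\end{proof}

We can now prove the reduction. For sets, the passage from $r=1$ to arbitrary $r$ is the reduction theorem of \cite{KM}, which also proceeds through light hyperplanes.

\begin{Theorem}\label{thm_reduction}
If Theorem~\ref{thm_main} holds for $(v,r)=(4,1)$, then it holds for all $r\ge1$ and $v\ge r+3$.
\end{Theorem}
\begin{proof}
Let $\cM$ be spanning, $r$-admissible and not $p$-fold.

First let $r=1$ and $v\ge5$; we use induction on $v$. Suppose that $\cM$ is not a cone. By Lemma~\ref{lem_cone} the empty hyperplanes have no common point, so some $v-1$ of them intersect in exactly one point $X$. They give empty hyperplanes of $\cM_X$ without a common point, so $\cM_X$ is not a cone either. By induction $\cM_X$ is $p$-fold. Thus some line through $X$ has multiplicity at least $p$, contradicting Proposition~\ref{prop_bigline}.

Now let $r\ge2$; we use induction on $r$. The proof has three steps.

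(1) \emph{There is a point $P$ with $0<\cM(P)<p$.} Let $T$ be the set of points whose multiplicity is not divisible by $p$, and fix $Q\in T$. By \eqref{eq_count}, every subspace of codimension $r$ has multiplicity divisible by $p$. So every such subspace through $Q$ contains a second point of $T$. A given point other than $Q$ lies in a proportion $[v-r-1]/[v-1]<p^{-r}$ of them. Therefore $|T|>p^r$, and some $P\in T$ has $\cM(P)<p$.

For a light hyperplane $H$ through $P$, let $U_H$ be the span of the points of $\cM$ in $H$. By Lemma~\ref{lem_count}, such hyperplanes exist, the restriction of $\cM$ to $U_H$ is $(r-1)$-admissible, and $\dim U_H\ge r+1$.

(2) \emph{We have $\dim U_H\ge r+2$ for some light hyperplane $H$ through $P$.} Suppose that all $U_H$ have dimension $r+1$. Applying Lemma~\ref{lem_count}(b) and (c) inside one of them, we find an $r$-space $K$ through $P$ with $\cM(K)=p^{r-1}$, and $K$ is spanned by points of $\cM$. Call an $(r+1)$-space through $K$ \emph{full} if it has multiplicity $p^r$. Every light hyperplane $H\ge K$ contains a full space, namely $U_H$. The number $j$ of full spaces satisfies $j(p^r-p^{r-1})\le p^{r+1}-p^{r-1}$, so $j\le p+1$, with equality only if they cover $\cM$.

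Put $c=v-r$. By \eqref{eq_count}, at most $p^{c-2}-1$ hyperplanes through $K$ are not light. One full space lies on $[c-1]$ hyperplanes, and each further one lies on at most $p^{c-2}$ new hyperplanes. Hence
\[
[c-1]+(j-1)p^{c-2}\ \ge\ [c]-p^{c-2}+1\ =\ [c-1]+(p-1)p^{c-2}+1 ,
\]
so $j=p+1$ and the full spaces cover $\cM$. Every hyperplane through $K$ has multiplicity at least $p^r>\cM(K)$ and therefore contains a full space. So the full spaces form a set of $p+1$ points of $V/K$ that meets every hyperplane. Such a set is a line \cite{BB}. As $\cM$ is spanning, this gives $v=r+2$, a contradiction.

(3) \emph{The multiset $\cM$ is an $(r+1)$-cylinder.} Take $H$ as in (2). The restriction of $\cM$ to $U_H$ contains $P$, so it is not $p$-fold, and by induction it is an $r$-cylinder. Since $r\ge2$, there are a line $L$ and a point $X$ on it such that all points of $L\setminus X$ are points of $\cM$. Every empty hyperplane meets $L$, necessarily in $X$, so $\cM$ is a cone with vertex $X$. The multiset $\frac1p\cM_X$ is spanning, $(r-1)$-admissible and not $p$-fold, and it lives in dimension $v-1\ge(r-1)+3$. By induction it is an $r$-cylinder, and the claim follows.
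\end{proof}

\section{Positive and negative results}\label{sec_posneg}

We begin with the consequences of Theorem~\ref{thm_main}.

\begin{Corollary}\label{cor_classification}
Let $\cM$ be a spanning $r$-admissible multiset in $\PG(v-1,p)$.
\begin{enumerate}[(a)]
\item If $v\ge r+3$, then $\cM=p^j\cC$ for some $0\le j\le r$ and some $(r+1-j)$-cylinder $\cC$.
\item We have $v\le r+p$.
\item If $\cM$ is a set, then it is an $(r+1)$-cylinder.
\end{enumerate}
\end{Corollary}
\begin{proof}
Part (a) is trivial for $r=0$. For $r\ge1$ it follows from Theorem~\ref{thm_main} by induction, since $\frac1p\cM$ is $(r-1)$-admissible if $\cM$ is $p$-fold. An $(r+1-j)$-cylinder spans a space of dimension at most $r-j+p$, and $r+2\le r+p$, which gives (b). In (c) we have $v\ge r+2$ by Lemma~\ref{lem_count}(c), and the case $v\ge r+3$ follows from (a). If $v=r+2$, the complement of an empty hyperplane has exactly $p^{r+1}$ points. So it equals $\cM$, and it is an $(r+1)$-cylinder.
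\end{proof}

All multisets in (a) are $r$-admissible, so (a) is a complete classification. By (b), a $p^r$-divisible code over $\F_p$ of effective length $p^{r+1}$ has dimension at most $r+p$, and cylinders attain this bound. For $p=3$, it was suggested in \cite[Section 4]{KM} that the bound might hold without assuming projectivity.

\begin{Remark}\label{rem_sharp}
For $p\ge5$, Theorem~\ref{thm_main} fails when $v=r+2$. Take a complete quadrilateral in $\PG(2,p)$ with sides $S_1,\dots,S_4$ and diagonals $D_1,D_2,D_3$; this is dual to the generalized hyperfocused $4$-arc of \cite{BMM}. Identifying lines with their characteristic functions, put
\[
\cM=1+D_1+D_2+D_3-S_1-S_2-S_3-S_4 .
\]
A point on two sides lies on one diagonal, and a point on exactly one side lies on none. So $\cM\ge0$ and the four sides are empty. We have $|\cM|=p^2$, and every line has multiplicity $\equiv1+3-4\equiv0\pmod p$. The diagonals meet in three non-collinear points of multiplicity $3$, so $\cM$ is spanning and not $p$-fold. It is not a cylinder, since the sides are not concurrent. Taking cones $r-1$ times gives an example for every $r$.
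\end{Remark}

We turn to fields that are not prime. For $q=s^m$ with $m\ge2$, counterexamples with $r+2m\le v\le r+2m+s-2$ were given in \cite[Section 4]{KM}; they form case (i) below. For $v=r+3$, the only counterexample that we know of in the literature has $q=8$, see \cite{KMNS} and \cite[Section 11.1]{Kurz}. We fill in all dimensions below $r+2m$.

\begin{Theorem}\label{thm_counter}
Let $q=s^m$, where $s$ is a prime power and $m\ge2$, and let $r\ge1$. If $r+3\le v\le r+2m+s-2$ and $(v,q)\ne(r+3,4)$, then the generalized cylinder conjecture is false for $(v,r,q)$.
\end{Theorem}
\begin{proof}
Put $n=v-r$. Let $W$ be an $\F_s$-subspace of $\F_q^n$ of dimension $2m-1$, and let $\cS$ be a union of $s$ distinct cosets of $W$, so that $|\cS|=q^2$. Consider a non-zero $\F_q$-linear functional $\xi$. If $\xi(W)=\F_q$, then every fibre of $\xi$ meets every coset of $W$ in $s^{m-1}$ points, and hence meets $\cS$ in $q$ points. Otherwise $W\cap\ker\xi$ has dimension at least $m$ over $\F_s$, and every fibre meets every coset in a multiple of $q$ points. Thus every affine hyperplane meets $\cS$ in a multiple of $q$ points.

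We choose such an $\cS$ so that it spans $\AG(n,q)$ and no coordinate takes all $q$ values on it.
\begin{enumerate}[(i)]
\item If $n\ge2m$, take $\cS=\F_s^{2m-1}\times B$, where $B$ consists of $s$ points spanning $\AG(n-2m+1,s)$. This is possible because $1\le n-2m+1\le s-1$.
\item If $n<2m$ and $m\ge3$, take $\cS=U_1\times\dots\times U_n$, where the $U_i$ are non-zero proper $\F_s$-subspaces of $\F_q$ whose dimensions add up to $2m$. This is possible because $n\le2m\le n(m-1)$. For $W$ take any $\F_s$-hyperplane of $\cS$.
\item If $n=3$, $m=2$ and $s\ge3$, take $\cS=\F_s^3+\omega B$, where $\omega\in\F_q\setminus\F_s$ and $B$ consists of $s$ points of $(\F_s\setminus\{0\})^3$. No coordinate takes the value $0$.
\end{enumerate}
On an affine line some coordinate takes all $q$ values, so $\cS$ contains no affine line.

Now consider $\cS\times\F_q^{r-1}\subseteq\AG(v-1,q)$, a spanning set of $q^{r+1}$ points in $\PG(v-1,q)$. An affine hyperplane whose equation involves one of the last $r-1$ coordinates meets it in $q^r$ points. Any other hyperplane meets it in $q^{r-1}$ times a multiple of $q$ points. So the set is $r$-admissible. If it were an $(r+1)$-cylinder, then $F$ would lie in the empty hyperplane at infinity, and each $L_i\setminus F$ would be an affine subspace with $q^r$ points. Its projection to $\F_q^n$ would contain an affine line inside $\cS$, a contradiction.
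\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_conj}]
Part (a) is Corollary~\ref{cor_classification}(c). For (b), the generalized cylinder conjecture is true for $(v,r,4)$ whenever $v\ne r+4$ by \cite[Section 4]{KM}, and every other non-prime $q$ is covered by Theorem~\ref{thm_counter}.
\end{proof}

\section{Multisets in $\PG(3,p)$}\label{sec_four}

It remains to prove Theorem~\ref{thm_main} for $(v,r)=(4,1)$. By Proposition~\ref{prop_bigline} it is enough to derive a contradiction from the following assumption, which is in force throughout this section.
\[
(\star)\qquad \cM\text{ is a spanning $1$-admissible multiset in }\PG(3,p)\text{, and }\cM(L)<p\text{ for every line }L .
\]
For a point $P$ and a line $L$, Equation~\eqref{eq_count} reads
\begin{equation}\label{eq_four}
\sum_{H\ge P}h(H)=p\,\cM(P)-1,\qquad \sum_{H\ge L}h(H)=\cM(L)-1 .
\end{equation}
So every point of $\cM$ lies in a heavy plane. A heavy plane $H$ has multiplicity $kp$ with $2\le k\le p-1$, since $\cM$ is spanning; in particular $p\ge3$. By \eqref{eq_four} and $(\star)$, every non-empty line $L$ of $H$ satisfies $k\le\cM(L)\le p-1$.

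We first show that the R\'edei polynomial, of degree $p^2$, is determined by a form of much smaller degree.

\begin{Lemma}\label{lem_C}
There is a form $C$ of degree $2p-1$ with $R=\delta^{p-1}C$.
\end{Lemma}
\begin{proof}
Let $a,u\in\F_p^4$ be vectors of the dual space. The polynomial $R(a+tu)\in\F_p[t]$ is either zero or splits over $\F_p$, and a root $t_0$ has multiplicity $\cM(\ker(a+t_0u))\equiv0\pmod p$. So it is a linear combination of the powers $t^{pj}$ with $0\le j\le p$. Summing over $\F_p$ leaves only $j=p-1$. Writing $[t^i]$ for the coefficient of $t^i$, we get
\[
\sum_{t\in\F_p}R(a+tu)=-[t^{p(p-1)}]\,R(a+tu).
\]
For fixed $u$, the right hand side is a form of degree $p$ in $a$.

Let $c$ be the reduced polynomial, of degree less than $p$ in each variable, that agrees with $R$ on $\F_p^4$. Let $d$ be its degree and $c_d$ its homogeneous part of degree $d$. For fixed $u$, the sum $\sum_{t\in\F_p}c(a+tu)$ is a reduced polynomial in $a$. By the above it has degree at most $p$, and its part of degree $d-p+1$ is $-[t^{p-1}]\,c_d(a+tu)$. If $d\ge2p$, this part vanishes for every $u\in\F_p^4$. Having degree $p-1$ in $u$, it then vanishes identically in $a$ and $u$. This is impossible: a monomial $x^\alpha$ of $c_d$ and any $\beta\le\alpha$ with $|\beta|=p-1$ contribute the monomial $a^{\alpha-\beta}u^\beta$ with the non-zero factor $\prod_i\binom{\alpha_i}{\beta_i}$, and no other term cancels it. Hence $d\le2p-1$.

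Every monomial of $c$ has positive degree congruent to $1$ modulo $p-1$. By raising positive exponents by multiples of $p-1$, we obtain a form $C$ of degree $2p-1$ that agrees with $-R$ on $\F_p^4$. By Euler's formula, any form $G$ satisfies $\delta G=(\deg G)\,G$ on $\F_p^4$. Therefore
\[
\delta^{p-1}C=(-1)(-2)\cdots(-(p-1))\,C=-C=R\qquad\text{on }\F_p^4 .
\]
The form $R-\delta^{p-1}C$ has degree $p^2<p(p+1)$, is annihilated by $\delta$, and vanishes at all rational points. It is zero by Lemma~\ref{lem_delta}(b) and (c).
\end{proof}

For a subspace $U$ we put $R_U=\prod_{P\le U}P^{\cM(P)}$, a form in the variables given by a basis of $U$.

\begin{Lemma}\label{lem_f}
Let $H$ be a heavy plane of multiplicity $kp$. There is a ternary form $f$ of degree $p+k-1$ with $R_H=\delta^{k-1}f$. It has the following property. Let $x,y,z$ be a basis of $H$ such that $L=\langle x,y\rangle$ has multiplicity $i>0$, and write
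\[
f=\sum_jz^{p+k-1-j}f_j(x,y)
\]
with $f_j$ homogeneous of degree $j$. Then $f_j=0$ for $k\le j<i$, and $f_i$ is a non-zero scalar multiple of $R_L$.
\end{Lemma}
\begin{proof}
Choose a vector $w\notin H$ and write $C=\sum_jw^{2p-1-j}C_j$, where $C_j$ is a form of degree $j$ in the variables of $H$. The coefficient of $w^{p^2-kp}$ in $R$ is a non-zero scalar multiple of $R_H$. By Lemma~\ref{lem_C} and the Leibniz rule, it is a linear combination of the forms $\delta^lC_j$ with $0\le l\le p-1$, $0\le j\le2p-1$ and $j+l(p-1)=kp$. The only solutions are $(l,j)=(k,k)$ and $(l,j)=(k-1,p+k-1)$. So we can take for $f$ a linear combination of $\delta C_k$ and $C_{p+k-1}$.

The ideal $(x,y)^p$ contains $\delta x$ and $\delta y$ and is stable under $\delta$. Modulo this ideal we therefore have
\[
R_H\equiv\sum_{j<p}(k-1-j)(k-2-j)\cdots(1-j)\,z^{kp-j}f_j .
\]
The scalar factor is non-zero for $k\le j<p$. On the other hand, the part of $R_H$ of lowest degree in $x,y$ is a non-zero scalar multiple of $z^{kp-i}R_L$, and $k\le i<p$. Comparing the two expressions proves the claim.
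\end{proof}

The terms of $f$ with $j<k$ add up to $z^p$ times a form of degree $k-1$, so every partial derivative of order $k$ annihilates them. Denote by $L^*$ the point of the dual plane of $H$ that corresponds to $L$; in the coordinates above it is $(0:0:1)$. We conclude:
\begin{equation}\label{eq_order}
\text{each partial derivative of $f$ of order $k$ vanishes at $L^*$ to order at least }\cM(L)-k .
\end{equation}

\begin{Lemma}\label{lem_set}
Under $(\star)$, the multiset $\cM$ is a set.
\end{Lemma}
\begin{proof}
Let $P$ be a point of multiplicity $m\ge1$, let $H$ be a heavy plane through $P$, and take $k$ and $f$ as in Lemma~\ref{lem_f}. Choose a basis $x,y,z$ of $H$ with $P=\langle y\rangle$. The lines of $H$ through $P$ are $\langle x-tz,y\rangle$ for $t\in\F_p$, and $\langle z,y\rangle$. Call their multiplicities $i_t$ and $i_\infty$. These lie between $\max(k,m)$ and $p-1$, and
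\[
\sum_{t\in\F_p}(i_t-m)=kp-i_\infty .
\]
Let $g(x)$ be the coefficient of $y^m$ in $f(x,y,1)$, and put $e=\max(k-m,0)$.

Apply Lemma~\ref{lem_f} to the basis $x-tz,y,z$. In the expansion of $g$ in powers of $x-t$, the coefficient of $(x-t)^j$ is zero for $e\le j<i_t-m$. It is non-zero for $j=i_t-m$, because $y^m$ is the exact power of $y$ dividing $R_L$ for each line $L$ through $P$. So the $e$-th derivative $g^{(e)}$ is non-zero and has a root of multiplicity $i_t-m-e$ at $t$.

Now apply Lemma~\ref{lem_f} to the basis $z,y,x$. The coefficient of $x^{p+k-1-m-j}$ in $g$ is zero for $e\le j<i_\infty-m$. For $0\le j<e$ the exponent equals $p+(e-1-j)$, so these terms do not contribute to $g^{(e)}$. Hence $\deg g^{(e)}\le p+k-1-i_\infty-e$. Counting roots gives
\[
kp-i_\infty-pe\le p+k-1-i_\infty-e ,
\]
that is, $e\ge k-1$. As $k\ge2$, this forces $m=1$.
\end{proof}

The contradiction will come from two estimates of the same quantity. For a heavy plane $H$ of multiplicity $kp$ we put
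\[
\sigma(H)=\sum_L\bigl(\cM(L)-k\bigr)^2 ,
\]
where $L$ runs over the non-empty lines of $H$.

\begin{Lemma}\label{lem_upper}
Under $(\star)$, every heavy plane $H$ satisfies $\sigma(H)<(p-1)(p-2)$.
\end{Lemma}
\begin{proof}
We work in the dual plane of $H$ over the algebraic closure of $\F_p$, and we write $\mu_L=\cM(L)-k$ for the non-empty lines $L$ of $H$. By Lemma~\ref{lem_set}, each $R_L$ is squarefree.

(1) \emph{Every irreducible curve $\Gamma$ satisfies $\sum_L\mu_L\mult_{L^*}\Gamma<(p-1)\deg\Gamma$.}

We may assume that $\Gamma$ passes through some $L^*$, and we use the coordinates of Lemma~\ref{lem_f} for this line. Let $(a,b)\ne(0,0)$ be a zero of the part of lowest degree in $x,y$ of the equation of $\Gamma$. There is a partial derivative $D$ of order $k-1$ in $x,y$ with $(Df_i)(a,b)\ne0$. Indeed, otherwise Euler's formula and $k\le i<p$ would make all derivatives of $f_i$ of order at most $k-1$ vanish at $(a,b)$, and $f_i$ would have a multiple root.

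The form $G=Df$ has degree $p$. The part of $G_z=\partial G/\partial z$ of lowest degree in $x,y$ is
\[
(k-1-i)\,z^{p+k-2-i}\,Df_i ,
\]
and $k-1-i\not\equiv0\pmod p$. Since $(Df_i)(a,b)\ne0$, the form $G_z$ does not vanish on $\Gamma$.

For a point $Q=(Q_1:Q_2:Q_3)$ put $G_Q=Q_1G_x+Q_2G_y+Q_3G_z$. The points $Q$ for which $G_Q$ vanishes on $\Gamma$ form a linear subspace that misses the point $L^*$ of $\Gamma$, so only finitely many of them lie on $\Gamma$. Choose a non-rational point $Q$ of $\Gamma$ outside this subspace. The form $G_Q$ has degree $p-1$, and $G_Q(Q)=p\,G(Q)=0$ by Euler's formula. By \eqref{eq_order} it also vanishes to order at least $\mu_{L'}$ at the point $L'^*$, for every non-empty line $L'$ of $H$. The intersection number of two curves at a point is at least the product of their multiplicities there. So B\'ezout's theorem \cite{Fulton}, applied to $G_Q$ and $\Gamma$, gives the claim, the point $Q$ making the inequality strict.

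(2) \emph{There is a non-zero form $\Delta$ of degree $2p-4$ with $\mult_{L^*}\Delta\ge2\mu_L$ for all $L$.}

For a point $P$ of $\cM$ in $H$, the numbers $\mu_L$ of the $p+1$ lines of $H$ through $P$ add up to $(kp+p)-k(p+1)=p-k$. So one of these lines, say $L_0$, has multiplicity exactly $k$. Choose the basis with $L_0=\langle x,y\rangle$ and $P=\langle y\rangle$. Then $f_k$ is divisible by $y$ but not by $y^2$.

The form $F=\partial^{k-2}f/\partial x^{k-2}$ has degree $p+1$. At $L_0^*$ we have $F_{xx}=0$ and $F_{xy}\ne0$, so $F_{xx}F_{yy}-F_{xy}^2$ is not the zero polynomial. The first derivatives of $F$ have degree $p$, so by Euler's formula the Hessian matrix of $F$ annihilates the vector $(x,y,z)$. Its adjugate is therefore $\Delta\cdot(x,y,z)^{\top}(x,y,z)$ for a rational function $\Delta$. In particular,
\[
F_{yy}F_{zz}-F_{yz}^2=x^2\Delta,\qquad F_{xx}F_{zz}-F_{xz}^2=y^2\Delta,\qquad F_{xx}F_{yy}-F_{xy}^2=z^2\Delta .
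\]
It follows that $\Delta$ is a non-zero form of degree $2p-4$. At each point $L^*$ one of $x,y,z$ is non-zero, so the claim follows from \eqref{eq_order}.

Finally, $\deg\Delta>0$ because $p\ge3$. Adding up (1) over the irreducible factors of $\Delta$, counted with multiplicity, we find
\[
2\sigma(H)\le\sum_L\mu_L\mult_{L^*}\Delta<(p-1)(2p-4). \qedhere
\]
\end{proof}

\begin{Lemma}\label{lem_lower}
Under $(\star)$, a heavy plane $H$ of least multiplicity satisfies $\sigma(H)\ge(p-1)(p-2)$.
\end{Lemma}
\begin{proof}
Let $\cM(H)=kp$. Summing the first equation of \eqref{eq_four} over the $p^2$ points of the set $\cM$ and dividing by $p$ gives
\[
\sum_{H'\text{ heavy}}h(H')\bigl(h(H')+1\bigr)=p(p-1).
\]
Here $h(H')+1\ge k$ by the choice of $H$. By Lemma~\ref{lem_count}(a), the number $a_0$ of empty planes satisfies
\[
a_0=1+\sum_{H'\text{ heavy}}h(H')\le1+\frac{p(p-1)}{k}.
\]
Let $b_0$ be the number of empty lines of $H$. The excesses of the planes through such a line add up to $-1$, and $h(H)=k-1$, so the line lies in at least $k$ empty planes. Each empty plane meets $H$ in a single line. Hence $kb_0\le a_0$, and $k^2b_0\le p(p-1)+k$.

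Summing over all $p^2+p+1$ lines of $H$, we have $\sum\cM(L)=kp(p+1)$ and $\sum\cM(L)(\cM(L)-1)=kp(kp-1)$. Therefore $\sum(\cM(L)-k)^2=kp^2-k^2p+k^2$. Removing the empty lines, we obtain
\[
\sigma(H)=kp^2-k^2p+k^2-k^2b_0\ge(k-1)(p-k)(p-1).
\]
It remains to note that $(k-1)(p-k)\ge p-2$ for $2\le k\le p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Lemmas~\ref{lem_upper} and \ref{lem_lower} show that $(\star)$ is impossible. So every spanning $1$-admissible multiset in $\PG(3,p)$ has a line of multiplicity at least $p$. By Proposition~\ref{prop_bigline} it is a $2$-cylinder or is $p$-fold, and Theorem~\ref{thm_reduction} gives the general case.
\end{proof}

Two questions are not answered here. The first is the classification of the $r$-admissible multisets with $v=r+2$ over prime fields, which includes the examples of Remark~\ref{rem_sharp}; for $r=1$ it is essentially the problem on weighted planar configurations raised in \cite[Section 3]{BMM}. The second concerns non-prime $q>4$ in dimensions above the range of Theorem~\ref{thm_counter}. We know no counterexample with $v>r+\max(2m+s-2)$, where the maximum is taken over all representations $q=s^m$ with $m\ge2$. Our arguments do not exclude one, since they repeatedly use that the integers from $1$ to $q-1$ are invertible in the field.

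\begin{thebibliography}{99}

\bibitem{Ball}
S.~Ball.
\newblock On the graph of a function in many variables over a finite field.
\newblock {\em Des. Codes Cryptogr.}, 47(1-3):159--164, 2008.

\bibitem{BMM}
A.~Blokhuis, G.~Marino, and F.~Mazzocca.
\newblock Generalized hyperfocused arcs in $\PG(2,p)$.
\newblock {\em arXiv preprint 1304.3617}, 2013.

\bibitem{BB}
R.~C. Bose and R.~C. Burton.
\newblock A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes.
\newblock {\em J. Combin. Theory}, 1:96--104, 1966.

\bibitem{DDMS}
J.~De~Beule, J.~Demeyer, S.~Mattheus, and P.~Sziklai.
\newblock On the cylinder conjecture.
\newblock {\em Des. Codes Cryptogr.}, 87(4):879--893, 2019.

\bibitem{DLZ}
H.~Deng, W.~Li, and W.~Zhang.
\newblock The strong cylinder conjecture and R\'edei's factorization conjecture in three dimensions.
\newblock {\em arXiv preprint 2611.11414}, 2026.

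\bibitem{Fulton}
W.~Fulton.
\newblock {\em Algebraic Curves}.
\newblock W.~A. Benjamin, New York, 1969.

\bibitem{KMNS}
G.~Kiss, \'A.~Mark\'o, Z.~L. Nagy, and G.~Somlai.
\newblock Cylinder type and $p$-divisible sets in $\F_p^3$.
\newblock {\em arXiv preprint 2601.09910}, 2026.

\bibitem{Kurz}
S.~Kurz.
\newblock Divisible codes.
\newblock {\em arXiv preprint 2112.11763}, 2021.

\bibitem{KM}
S.~Kurz and S.~Mattheus.
\newblock A generalization of the cylinder conjecture for divisible codes.
\newblock {\em arXiv preprint 2011.02923}, 2020.

\bibitem{Redei}
L.~R\'edei.
\newblock {\em L\"uckenhafte Polynome \"uber endlichen K\"orpern}.
\newblock Birkh\"auser, Basel, 1970.

\bibitem{Sziklai}
P.~Sziklai.
\newblock The strong cylinder conjecture over prime fields.
\newblock {\em arXiv preprint 2611.12153}, 2026.

\bibitem{Ward}
H.~N. Ward.
\newblock Divisible codes---a survey.
\newblock {\em Serdica Math. J.}, 27(4):263--278, 2001.

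\end{thebibliography}

\end{document}
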